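\documentclass[aps,prb,preprint,nobibnotes]{revtex4-2}
\usepackage{hyperref, amsmath, amssymb}

\begin{document}
\title{Exact boundaries along a synthetic frequency dimension and their causal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modes of a modulated ring resonator form a lattice along the frequency axis, and an auxiliary ring can give this lattice a boundary. Such boundaries, however, are approximate. Light leaks through them, nearby sites are shifted, and long-range couplings can jump over them. Here we show theoretically that a boundary becomes exact when the modulation waveform is matched to the filter in the ring and the probed energy is set through that waveform. The steady state then contains no light beyond the boundary and gives the Green's function of the open lattice, with no coupled-mode approximation. The construction covers any finite coupling range, any boundary shape and non-Hermitian couplings. It also closes every side of a higher-dimensional lattice, using a number of delay lines that is logarithmic in the number of sites. If the waveform is instead held fixed while the laser is swept over a band $\pm B$, we prove that causality forbids an exact boundary. For a given Hermitian lattice, the smallest possible error is then $\exp[-\Theta(\Omega_R^2/B^2)]$, where $\Omega_R$ is the mode spacing, and we give a filter that attains this scaling. The error of a split-mode boundary falls only as a power of $\Omega_R$.
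\end{abstract}

\maketitle

\section*{Introduction}

In a synthetic dimension, internal states of atoms or photons play the role of lattice sites~\cite{boada, review}. A widely used example is the set of frequency modes of a ring resonator, coupled by a modulator~\cite{yuan16, ozawa16}. The modulation waveform sets the couplings, which can be long-ranged, complex or non-Hermitian~\cite{senanian, wang21}. But a modulator acts on all frequencies alike, so the lattice has no ends. Edge states, the skin effect and finite linear transformations all require a boundary to be added.

Buddhiraju \textit{et al.} proposed to do this by splitting selected modes with auxiliary rings, and calculated a confinement of 99.98\%~\cite{buddhiraju}. Dutt \textit{et al.} realized the method in fiber rings, and observed discretized bands and chiral transport at a boundary~\cite{dutt22}. Hu \textit{et al.} obtained a cut-off above 30~dB on a chip~\cite{hu22}. More recently, Dinh \textit{et al.} blocked couplings of range one and two with a single auxiliary ring, but not those of range three, and reported uneven mode spacings near the boundary~\cite{dinh26}. Srikanth \textit{et al.} used a larger splitting to resolve skin modes, and built two-dimensional lattices that are bounded along one of the two axes~\cite{srikanth26}. In all these works the boundary is a barrier of finite height. To our knowledge, it has not been established whether a frequency boundary can be exact, or what limits its quality.

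In this paper we answer both questions. We first give a waveform that makes a boundary exact for any nonzero contrast between the transmission of the boundary sites and that of the lattice sites. We then construct filters that leave the interior of the lattice undisturbed, in one and in higher dimensions. Finally, we treat a fixed device probed by a swept laser, for which we derive a bound from causality and a design that matches it up to a constant factor in the exponent. All results are analytical.

\section*{Results}

\subsection*{Creation of exact boundaries}

Consider a ring that contains a modulator and a linear, time-invariant filter. The modulator multiplies the field by a complex function $M(t)$ of period $T=2\pi/\Omega_R$. It can be built from an amplitude and a phase modulator, as in Refs.~\cite{wang21, srikanth26}, and it includes any frequency-independent gain or loss. The rest of the round trip has transmission $D(\omega)$. Fields vary as $e^{-i\omega t}$, and the lattice sites are the frequencies $\omega_m=\omega_0+m\Omega_R$. Let $a$ and $b$ be the vectors of amplitudes just before and after the modulator, and let $s$ be the injected field. The steady state obeys
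\begin{equation}
b=Ma,\qquad a_m=D_m b_m+s_m, \label{eq:loop}
\end{equation}
where $D_m=D(\omega_m)$. These equations hold at any modulation depth.

The usual drive cannot confine light exactly, whatever the filter. If $a\neq0$ and $b$ both occupy finitely many sites, then $M(t)=b(t)/a(t)$ is a rational function of $e^{-i\Omega_R t}$. Phase modulation by finitely many tones is the exponential of a nonconstant Laurent polynomial in this variable. It has an essential singularity and is not rational.

We therefore look for a rational waveform. Let the target Hamiltonian be $H_{mm'}=J_{m-m'}$, with finitely many nonzero complex couplings $J_n$. In the time domain, $H$ is multiplication by $h(t)=\sum_n J_n e^{-in\Omega_R t}$. Let $\Lambda$ be any finite set of sites. The open lattice is described by $H_\Lambda$, the restriction of $H$ to $\Lambda$. Its boundary $\partial\Lambda$ consists of the sites outside $\Lambda$ that can be reached from $\Lambda$ in one hop.

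Suppose that the filter takes a common value $d_1$ on $\partial\Lambda$, and differs from $d_1$ at every site of $\Lambda$. Choose a reference value $d_0\neq d_1$ with $|d_0|=\sup_\omega|D(\omega)|$, a complex energy $z$, and a time $\tau>0$ that sets the modulation depth. We apply the waveform
\begin{equation}
M(t)=\frac{1}{d_0}\,\frac{1+i(1-\nu)\tau w(t)}{1-i\nu\tau w(t)},\qquad w(t)=z-h(t),\qquad \nu=\frac{d_1}{d_1-d_0}. \label{eq:M}
\end{equation}
To first order in $\tau$, $d_0M$ agrees with the usual drive $e^{i\tau w}$. The higher orders are matched to the boundary through $\nu$. The laser stays on the grid $\omega_m$, and the energy is scanned by changing $z$.

To solve Eq.~\eqref{eq:loop}, take a vector $\psi$ supported on $\Lambda$ and set
\begin{equation}
a=[1-i\nu\tau(z-H)]\psi,\qquad d_0b=[1+i(1-\nu)\tau(z-H)]\psi. \label{eq:ansatz}
\end{equation}
Then $b=Ma$ holds identically, and substitution gives
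\begin{equation}
a_m-D_mb_m=\frac{1-c_m}{1-\nu}\,\psi_m-i\tau c_m[(z-H)\psi]_m,\qquad c_m=\frac{D_m-d_1}{d_0-d_1}. \label{eq:key}
\end{equation}
The right side vanishes at every site outside $\Lambda$. On $\partial\Lambda$ this is because $\psi_m=c_m=0$, and further out it is because $\psi_m=(H\psi)_m=0$. For any input supported on $\Lambda$, Eq.~\eqref{eq:loop} is therefore solved by
\begin{equation}
\psi=\frac{i}{\tau}\,(z-H_\Lambda-V)^{-1}c^{-1}s,\qquad V_m=\frac{c_m^{-1}-1}{i(1-\nu)\tau}, \label{eq:psi}
\end{equation}
where $c$ and $V$ are diagonal matrices on $\Lambda$. Both $a$ and $b$ are exactly zero beyond $\partial\Lambda$.

It remains to check that the ring settles into this solution. Comparing the squared moduli of the numerator and denominator in Eq.~\eqref{eq:M} shows that the loop gain $q=|d_0|\max_t|M(t)|$ is below one precisely when
\begin{equation}
2\,\mathrm{Im}\,w(t)>\frac{|d_0|^2-|d_1|^2}{|d_0-d_1|^2}\;\tau\,|w(t)|^2\quad\text{for all }t. \label{eq:stable}
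\end{equation}
We assume this condition. The denominator in Eq.~\eqref{eq:M} then has no zero, the loop is stable, and the steady state is unique. The inverse in Eq.~\eqref{eq:psi} also exists, since a null vector would give a nonzero solution of $a=DMa$. For $|d_1|=|d_0|$, Eq.~\eqref{eq:stable} asks only for net loss, $\mathrm{Im}\,w>0$, and places no limit on the modulation depth. For $|d_1|<|d_0|$ it holds with net loss once $\tau$ is small enough.

If the filter equals $d_0$ throughout $\Lambda$, then $c=1$ and $V=0$, and we arrive at our first main result:
\begin{equation}
a\big|_\Lambda=\Big[\nu+\frac{i}{\tau}(z-H_\Lambda)^{-1}\Big]s,\qquad a_m=b_m=0\quad\text{for }m\notin\Lambda\cup\partial\Lambda. \label{eq:main}
\end{equation}
Apart from the known direct term $\nu s$, a heterodyne measurement returns the Green's function $G(z)=(z-H_\Lambda)^{-1}$ of the open lattice.

Two special cases have familiar counterparts. For $d_1=0$, the waveform is linear in $h$ and the filter simply discards the sidebands outside $\Lambda$. For $d_1=-d_0$, Eq.~\eqref{eq:M} is a Cayley transform, which Fishman, Grempel and Prange used to map kicked rotors onto tight-binding chains~\cite{fishman}. The general algebra is that which relates paired operators to Toeplitz operators~\cite{gohberg}. Here we use it in reverse, to choose the drive that produces a prescribed open lattice.

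\subsection*{Characterization of the static filter}

We first apply this result to the auxiliary ring of Ref.~\cite{dutt22}. Let it be $N$ times shorter than the main ring, with round-trip amplitude transmission $0<\rho\le1$ and self-coupling coefficient $0<t_a<1$. Writing $x=(\omega-\omega_0)T/2$ and $\zeta=e^{2ix/N}$, we have
\begin{equation}
D=\zeta^N\,\frac{t_a-\rho\zeta}{1-t_a\rho\zeta},\qquad d_1=\frac{t_a-\rho}{1-t_a\rho},\qquad d_0=\frac{t_a+\rho}{1+t_a\rho}.
\end{equation}
For nearest-neighbor coupling we take $\Lambda=\{1,\dots,N-1\}$ and $\partial\Lambda=\{0,N\}$. On the grid, $\zeta^N=1$ and $D-d_1$ is a nonzero multiple of $(1-\zeta)/(1-t_a\rho\zeta)$, so that
\begin{equation}
V_m=\frac{1}{(1-\nu)\tau}\,\frac{1-t_a\rho}{1+t_a\rho}\,\cot\frac{\pi m}{N}. \label{eq:cot}
\end{equation}
With the waveform of Eq.~\eqref{eq:M}, this geometry has no leakage at all, even if the auxiliary ring is lossy or weakly coupled. The only distortion of the Hamiltonian is the real potential $V$, which reflects the uneven mode spacing seen in Refs.~\cite{dutt22, dinh26}.

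To remove $V$, we replace the auxiliary ring by a delay-line interferometer~\cite{madsen}. Define
\begin{equation}
\Pi(\zeta)=\frac1N\sum_{j=0}^{N-1}\zeta^j,\qquad K(x)=\zeta\,\Pi(\zeta)^2=e^{2ix}F_N(x),\qquad F_N(x)=\frac{\sin^2x}{N^2\sin^2(x/N)}.
\end{equation}
The Fej\'er kernel $F_N$ is nonnegative. At $x=m\pi$ it equals one if $N$ divides $m$, and zero otherwise. It also obeys $\sum_{m=0}^{N-1}F_N(x-m\pi)=1$. Hence the causal filter
\begin{equation}
D=\sum_{m=0}^{N-1}D_m\,K(x-m\pi) \label{eq:bank}
\end{equation}
takes any prescribed $N$-periodic values $D_m$ on the grid, and its modulus never exceeds $\max_m|D_m|$. Taking $N$ larger than the span of $\Lambda\cup\partial\Lambda$, we obtain Eq.~\eqref{eq:main} for every shape and coupling range. We are free to choose $d_0=-d_1=1$, for which any $z$ with net loss is stable.

As an illustration, take the chain $\Lambda=\{1,\dots,N-1\}$ with $J_{\pm1}=Je^{\pm\alpha}$~\cite{hatano}. One boundary site per period suffices, and Eq.~\eqref{eq:bank} reduces to
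\begin{equation}
D=d_0\,\zeta^N+(d_1-d_0)\,\zeta\,\Pi(\zeta)^2. \label{eq:chain}
\end{equation}
The measured Green's function is
\begin{equation}
G_{mm'}(z)=\frac{2}{N}\,e^{\alpha(m-m')}\sum_{j=1}^{N-1}\frac{\sin(\pi jm/N)\sin(\pi jm'/N)}{z-2J\cos(\pi j/N)}.
\end{equation}
The discrete band and the skin-effect profile carry no corrections in $J/\Omega_R$. The filter of Eq.~\eqref{eq:chain} can be built from $2\lceil\log_2N\rceil+2$ delay lines, and any stable delay-line network with the same values on the grid needs at least $\log_2N$ (Supplementary Section I).

\subsection*{Boundaries in higher dimensions and in a quantum Hall ladder}

Higher-dimensional lattices are usually folded onto the frequency axis with tones at $\Omega_R$ and $N\Omega_R$~\cite{yuan18, senanian}. Blocking every $N$th site then gives a strip~\cite{srikanth26}, and closing the strip would require blocking a whole row of consecutive sites. We avoid this by using the index map of Good's prime-factor Fourier transform~\cite{good}.

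Choose pairwise coprime integers $N_1,\dots,N_\ell\ge2$ with product $\mathcal N$. Assign the point $\mathbf r\in\mathbb Z^\ell$ to the site
\begin{equation}
m(\mathbf r)=\sum_{j=1}^{\ell}r_j\,\mathcal N/N_j .
\end{equation}
A hop by $\mathbf n$ is produced by the tone $m(\mathbf n)\Omega_R$. We allow all hops with $|n_j|\le1$, including diagonal ones, and let $\Lambda$ be the image of the box $1\le r_j\le N_j-1$.

Modulo $N_j$ we have $m(\mathbf r)\equiv r_j\mathcal N/N_j$, and $\mathcal N/N_j$ is invertible. Thus $m(\mathbf r)$ determines each $r_j$ modulo $N_j$, and distinct points of the box occupy distinct sites. A hop that leaves the box ends at $r_j=0$ or $r_j=N_j$ for some $j$. It therefore lands on a multiple of $N_j$, and no site of $\Lambda$ is such a multiple. It follows that $H_\Lambda$ is the Hamiltonian of the open box, with no twisted couplings. It also follows that the cascade
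\begin{equation}
D=\prod_{j=1}^{\ell}e^{2ix}\,[1-F_{N_j}(x)] \label{eq:box}
\end{equation}
equals one on $\Lambda$ and zero on $\partial\Lambda$. The filter $2D-e^{2i\ell x}$ gives $d_1=-1$ instead. Both have modulus at most one, so Eq.~\eqref{eq:main} applies.

One filter per dimension thus creates every face, edge and corner. For example, tones at $31\Omega_R$ and $32\Omega_R$, together with 24 delay lines in Eq.~\eqref{eq:box}, give an exactly open $30\times31$ square lattice in a single ring.

Models with several bands use several rings. A site is then labeled by a frequency and a ring, and $h(t)$ and $M(t)$ become matrices. The numerator and denominator of Eq.~\eqref{eq:M} commute, so Eqs.~\eqref{eq:ansatz}--\eqref{eq:main} still hold. Equation~\eqref{eq:stable} is read as a matrix inequality, with $|w|^2=w^\dagger w$ and $\mathrm{Im}\,w=(w-w^\dagger)/2i$. For the quantum Hall ladder~\cite{hugel, dutt22} with flux $\phi$,
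\begin{equation}
h(t)=\begin{pmatrix}2J\cos\Omega_Rt & J_\perp\\ J_\perp & 2J\cos(\Omega_Rt+\phi)\end{pmatrix}.
\end{equation}
With $d_0=1$ and $d_1=0$, the required element is $M=1+i\tau(z-h)$. It consists of one modulated path in each ring and two static paths between the rings. A filter of the form of Eq.~\eqref{eq:bank} in each ring then gives the exact response of a finite ladder, with legs of equal or unequal length.

\subsection*{Causal limit on boundaries under a swept laser}

In band structure spectroscopy the waveform is usually held fixed while the laser detuning $\Delta$ is swept~\cite{dutt19}. A fixed device is also what is needed to process pulses. We now determine how good a boundary can be in this setting.

Take a single-band Hermitian lattice with $|h(t)|\le B$, and a loss rate $0<\gamma\le B$. Let $S_{mm'}(\Delta)$ be the amplitude with which a device converts an input at $\omega_{m'}+\Delta$, with $m'\in\Lambda$, into an output at $\omega_m+\Delta$. An ideal open lattice, viewed at its drop port, has
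\begin{equation}
S^0(\Delta)=i\gamma\,G(\Delta+i\gamma),
\end{equation}
where $G$ is extended by zeros outside $\Lambda$. Fix a tolerance $0<\eta\le1$. We call a device admissible if it is linear, causal and periodic in time with period $T$, does not amplify any input, and satisfies $\|S(\Delta)-S^0(\Delta)\|\le\eta$ for $|\Delta|\le B$. Nothing else is assumed about its construction. We define its boundary error as
\begin{equation}
\epsilon=\sup_{|\Delta|\le B}\ \inf_{C,z\in\mathbb C}\ \|S(\Delta)-C\,G(z)\|. \label{eq:eps}
\end{equation}
This is the error left after the energy axis and the overall amplitude have been calibrated. It counts both light outside $\Lambda$ and distortion inside $\Lambda$.

For comparison, consider the coupled-mode model of a boundary site coupled at rate $\mu$ to a lossless auxiliary mode~\cite{hu22}. Eliminating these two modes leaves a bond $J^2/(\Delta+i\gamma-\mu^2/\Delta)$ across the boundary. Since $\mu$ is at most of order $\Omega_R$, this model gives an error that falls no faster than $\Omega_R^{-2}$.

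We first derive the limit. Let $m_*$ be the highest site of $\Lambda$, and assume that it is coupled to another site of $\Lambda$. Then row $m_*$ of $G$ has a nonzero off-diagonal entry, so there is an $n\ge1$ with
\begin{equation}
\sigma=\gamma\,|G_{m_*,\,m_*-n}(iB+i\gamma)|>0 .
\end{equation}
For a nearest-neighbor chain one can take $n=1$. Neither $n$ nor $\sigma$ depends on $\Omega_R$. We take $\eta\le\sigma^2/8$.

Let $f(\omega)$ be the amplitude for conversion from $\omega$ to $\omega+n\Omega_R$. Near $\omega_{m_*-n}$ it describes motion inside the lattice, and near $\omega_{m_*}$ it describes leakage. By causality, both belong to one function that is analytic and bounded by one in the upper half plane (Supplementary Section II).

We use the two-constants inequality~\cite{garnett}. Suppose that a function is analytic with modulus at most $A$ in the upper half plane, and has modulus at most $A'$ on a real interval. At a point from which that interval subtends an angle $\varphi$, its modulus is at most $A^{1-\varphi/\pi}A'^{\,\varphi/\pi}$.

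The difference $f(\omega_{m_*-n}+\Delta)-S^0_{m_*,\,m_*-n}(\Delta)$ is bounded by 2 in the upper half plane and by $\eta$ on $[-B,B]$. This interval subtends a right angle from $\Delta=iB$, so the difference there is at most $\sqrt{2\eta}\le\sigma/2$. Hence $|f(\omega_{m_*-n}+iB)|\ge\sigma/2$. On the other hand, $m_*+n$ lies outside $\Lambda$, so $|f|\le\epsilon$ on $[\omega_{m_*}-B,\omega_{m_*}+B]$. From $\omega_{m_*-n}+iB$ this interval subtends $\varphi=\arctan(2B^2/n^2\Omega_R^2)$. Therefore $\sigma/2\le\epsilon^{\varphi/\pi}$, and every admissible device obeys
\begin{equation}
\ln\frac1\epsilon\le\frac{\pi\ln(2/\sigma)}{\arctan(2B^2/n^2\Omega_R^2)}\simeq\frac{\pi n^2}{2}\ln\frac{2}{\sigma}\,\Big(\frac{\Omega_R}{B}\Big)^2, \label{eq:lower}
\end{equation}
where the last form holds for $\Omega_R\gg B$. In particular, no fixed device has an exact boundary over a band of detunings. The argument is in the spirit of the causality bounds on static networks and absorbers~\cite{bode, rozanov}.

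We now give a device that attains this scaling. Choose a period $N$ such that the sites of $\Lambda$ are distinct modulo $N$ and none is congruent to a site of $\partial\Lambda$. We sharpen each channel of Eq.~\eqref{eq:bank} by adding narrow notches at all the other sites:
\begin{equation}
D=\sum_{m\in\Lambda}g(x-m\pi),\qquad g=K\,Q^{\,p},\qquad Q=\frac{\Pi(\zeta)\,\Pi(\lambda)}{\Pi(\lambda\zeta)},\qquad \lambda=e^{-4BT/N}. \label{eq:notch}
\end{equation}
The waveform is $M(t)=1-\tau\gamma-i\tau h(t)$, where $\tau$ is now the group delay of $g$ at $x=0$. This is Eq.~\eqref{eq:M} with $d_0=1$, $d_1=0$ and $z=i\gamma$.

Each factor $Q$ reduces the crosstalk between channels by a factor of at least $e$. Its notches have a width of order $B$ and lie at least $\Omega_R$ from the center of the passband, so it adds a delay of only about $B/\Omega_R^2$. The lattice tolerates a total delay of order $1/B$, which leaves room for a number of factors of order $(\Omega_R/B)^2$. In Supplementary Section III we prove that the device is admissible, and that
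\begin{equation}
\epsilon\le e^{-p},\qquad p=\left\lfloor\frac{\eta\gamma}{8\pi^2B}\Big(\frac{\Omega_R}{B}\Big)^2-\frac{3}{2\pi}\frac{\Omega_R}{B}\right\rfloor, \label{eq:upper}
\end{equation}
whenever this $p$ is nonnegative.

Equations~\eqref{eq:lower} and \eqref{eq:upper} together give our second main result. For fixed $H$, $\Lambda$, $\gamma$, $B$ and $\eta\le\sigma^2/8$, the infimum of the boundary error over all admissible devices is
\begin{equation}
\epsilon_{\min}=\exp\!\big[-\Theta(\Omega_R^2/B^2)\big]\qquad\text{as }\Omega_R/B\to\infty,
\end{equation}
where $\Theta$ denotes a quantity that lies between two positive constant multiples of its argument.

\section*{Discussion}

We have shown that a modulated ring can reproduce the steady-state response of an open lattice exactly, provided that the energy is set through the waveform. For a swept laser we have found the best possible scaling of the boundary error. The two results are consistent, because the exact construction constrains the filter only at the discrete frequencies $\omega_m$.

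Exactness refers to the linear round-trip model of Eq.~\eqref{eq:loop}. Dispersion, phase drift and finite modulator bandwidth will set the extinction in an experiment. If they change the operator $DM$ by at most $\delta<1-q$ in norm, the resolvent identity bounds the relative error of $a$ by $\delta/(1-q-\delta)$, independently of the lattice size. For non-Hermitian lattices we have proved stability only under Eq.~\eqref{eq:stable}, which excludes energies enclosed by the bulk spectrum. The constants in Eqs.~\eqref{eq:lower} and \eqref{eq:upper} are far apart, and we have not determined the optimal one. Equation~\eqref{eq:upper} also requires $\Omega_R\ge12\pi B^2/(\eta\gamma)$, which is well beyond the parameters of Ref.~\cite{dutt22}.

The most direct test is to drive an auxiliary-ring setup that already contains amplitude and phase modulators~\cite{srikanth26} with the waveform of Eq.~\eqref{eq:M}. The interferometric filters would then extend such experiments to long-range models, to chiral states on a closed edge, and to corner states.

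\section*{References}

\section*{Supplementary Information}

\subsection*{I. Number of delay lines}

Let $Z_n=\zeta+\dots+\zeta^n$, so that $\Pi=(1+Z_{N-1})/N$. One delay line produces $Z_1$. Each of the steps
\begin{equation}
Z_{2n}=Z_n+\zeta^nZ_n,\qquad Z_{2n+1}=Z_n+\zeta^{n+1}(1+Z_n)
\end{equation}
uses one more line, together with couplers. Following the binary digits of $N-1$, we obtain $\Pi$ from $\lceil\log_2N\rceil$ lines. Equation~\eqref{eq:chain} uses $\Pi$ twice, and the delays $\zeta$ and $\zeta^N$ once each. The couplers introduce an overall constant loss, which is absorbed in $M$.

Conversely, consider $n$ delay lines of any lengths, joined by frequency-independent linear elements. Let $X$ be the diagonal matrix of their propagation factors. The transmission has the form $D=D_\infty+\mathbf u^TX(1-WX)^{-1}\mathbf v$, with constant $D_\infty$, $\mathbf u$, $\mathbf v$ and $W$. A stable network has $\det(1-WX)\ne0$ at real frequencies. Now
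\begin{equation}
(D-d_0)\det(1-WX)=\det\begin{pmatrix}1-WX&\mathbf v\\-\mathbf u^TX&D_\infty-d_0\end{pmatrix},
\end{equation}
and each propagation factor appears in only one column. At $\omega=\omega_m$, the right side is therefore a sum of at most $2^n$ geometric sequences in $m$ with nonzero ratios. It vanishes for $m=1,\dots,N-1$. If $2^n\le N-1$, the Vandermonde determinant forces it to vanish for all $m$, which contradicts $D(\omega_0)=d_1\ne d_0$. Hence $n\ge\log_2N$.

\subsection*{II. Analyticity of the conversion amplitude}

An admissible device is a causal linear map of norm at most one on square-integrable signals. Follow it by a frequency shift of $-n\Omega_R$, and average the combined map over all shifts of the time origin within one period. The result is causal, is time invariant, and has norm at most one. Its transfer function is $f(\omega)$, since the average removes every other conversion order. The transfer function of any causal, time-invariant contraction extends to an analytic function bounded by one in the upper half plane~\cite{foures}.

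\subsection*{III. Proof of Eq.~\eqref{eq:upper}}

Write $y=\Delta T/2$ and $\kappa=2BT$, so that $|y|\le\kappa/4$ and $\lambda\zeta=e^{2i(x+i\kappa)/N}$. The condition $p\ge0$ means $T\le\eta\gamma/(6B^2)$, and so $\kappa\le1/3$. The poles of $Q$ lie at $|\zeta|=1/\lambda>1$, so the filter is causal and stable. Below, congruences are modulo $N$.

\textit{Absence of gain.} For real $x$, the identity $|\sin(x+i\kappa)|^2=\sin^2x+\sinh^2\kappa$ gives
\begin{equation}
|Q|^2=\frac{N^{-2}\csc^2(x/N)+N^{-2}\,\mathrm{csch}^2(\kappa/N)}{\csc^2x+\mathrm{csch}^2\kappa}. \label{eq:Q}
\end{equation}
Define
\begin{equation}
U(x)=\csc^2x-N^{-2}\csc^2(x/N)=\sum_{m\not\equiv0}(x-m\pi)^{-2}.
\end{equation}
Then $|Q|\le1$ is equivalent to $U(i\kappa)\le U(x)$. Pairing the terms $\pm m$ shows that $U(i\kappa)\le U(0)\le1/3$. The function $U$ is even and has period $N\pi$. It is convex on $(-\pi,\pi)$, so $U\ge U(0)$ there. For $\pi\le x\le N\pi/2$ we have $N\sin(x/N)\ge2$, so $U\ge3/4$. Thus $|Q|\le1$, and $|D|\le\sum_{m=0}^{N-1}F_N(x-m\pi)=1$ at all real frequencies.

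\textit{Crosstalk.} Let $x=m\pi+y$ with $m\not\equiv0$. Then $N|\sin(x/N)|\ge1$, and Eq.~\eqref{eq:Q} gives $|Q|^2\le y^2(1+\kappa^{-2})\le1/8<e^{-2}$. Let $P$ project onto the sites congruent to those of $\Lambda$. Since $F_N(y)\ge1-y^2/3$, the filter at detuning $\Delta$ is the diagonal matrix
\begin{equation}
D=g(y)P+\delta D,\qquad\|\delta D\|\le e^{-p}\,[1-F_N(y)]\le e^{-p}B^2T^2/12. \label{eq:cross}
\end{equation}

\textit{Passband.} The function $\Phi(x)=\ln[\sin x/(N\sin(x/N))]$ satisfies $\Phi(0)=0$ and $\Phi''=-U$. Hence
\begin{equation}
\ln Q(y)=\Phi(y)+\Phi(i\kappa)-\Phi(y+i\kappa)=i\int_0^y\!du\int_0^\kappa\!dv\;U(u+iv).
\end{equation}
In the unit disk, $|U'|\le4\sum_{m\ge1}(m\pi-1)^{-3}<1/2$. For $0\le v\le1$, every pair $\pm m$ contributes positively to $U(iv)$, and the pair $\pm1$ contributes at least $2(\pi^2-1)/(\pi^2+1)^2>1/7$. Setting $\kappa_1=\int_0^\kappa U(iv)\,dv$, we obtain
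\begin{equation}
\kappa/7\le\kappa_1\le\kappa/3,\qquad|\ln Q(y)-i\kappa_1y|\le\kappa y^2/4.
\end{equation}
The group delay of $g$ is therefore $\tau=T(1+p\kappa_1/2)$. Using $|\ln F_N(y)|\le y^2/2$, we find
\begin{equation}
|\ln g(y)-i\tau\Delta|\le y^2\Big(\frac12+\frac{p\kappa}{4}\Big)\le y^2(2+p\kappa_1)^2=\tau^2\Delta^2 .
\end{equation}
The value of $p$ in Eq.~\eqref{eq:upper} ensures that $T\le\tau\le T+pBT^2/3\le\eta\gamma/(6B^2)$. With $\theta=\tau B^2/\gamma$, we thus have $\tau B\le\theta\le\eta/6$ and $|\ln g|\le7\tau B/6$. Here and below $g$ stands for $g(y)$. Since $\mathrm{Re}\ln g\le0$, and since $|e^{-L}-1+L|\le|L|^2e^{|L|}/2$ for any $L$, it follows that
\begin{equation}
|1-g|\le7\theta/6,\qquad|\xi|\le2\tau^2B^2,\qquad\text{where }\xi=g^{-1}-1+i\tau\Delta. \label{eq:pass}
\end{equation}

\textit{Response of the ring.} Put $\gamma'=(1-\theta)\gamma$. Then $|M|^2\le1-2\tau\gamma+2\tau^2B^2=1-2\tau\gamma'$, so $|M|\le1-\tau\gamma'$. We place an input coupler and then an output coupler just before the modulator. Each has power coupling $\tau\gamma'$, and their through loss is counted in $M$. The response is
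\begin{equation}
S=\tau\gamma'\,(1-DM)^{-1}.
\end{equation}
The geometric series in $DM$ converges, so the device is causal and stable, and its gain is at most one.

Let $\tilde S$ be the response with $\delta D$ set to zero. It too has norm at most one. An input on $\Lambda$ now stays on $\Lambda$, because $M$ reaches no further than $\partial\Lambda$, which $P$ removes. With $A_0=-i\tau(\Delta+i\gamma-H_\Lambda)$ we have $1-gM_\Lambda=g(A_0+\xi)$, and so
\begin{equation}
\tilde S=\frac{i\gamma'}{g}\,G\big(\Delta+i\gamma+i\xi/\tau\big).
\end{equation}
This has the form $C\,G(z)$ of Eq.~\eqref{eq:eps}. The resolvent identity, Eq.~\eqref{eq:cross} and $T\le\tau$ give
\begin{equation}
\|S-\tilde S\|\le\frac{\|\delta D\|}{\tau\gamma'}\le\frac{\theta\,e^{-p}}{12(1-\theta)}\le\frac{\theta}{10}\,e^{-p}, \label{eq:final}
\end{equation}
which proves $\epsilon\le e^{-p}$.

It remains to check the tolerance. We have $S^0=\tau\gamma A_0^{-1}$ and $\|S^0\|\le1$. A second use of the resolvent identity gives
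\begin{equation}
\tilde S-S^0=\tilde S\,\big[(1-g)-g\,\xi A_0^{-1}\big]-\theta S^0 .
\end{equation}
By Eq.~\eqref{eq:pass}, the norm of the right side is at most $7\theta/6+2\theta+\theta$. Adding Eq.~\eqref{eq:final}, we find $\|S-S^0\|<6\theta\le\eta$ for all $|\Delta|\le B$. The device is therefore admissible.

\end{document}
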